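\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}
\newcommand{\one}{\mathbf 1}
\newcommand{\Db}{\mathbf D_b}
\newcommand{\WGH}{G/\!\!/H}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\open}{open}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\perm}{perm}
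\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\title[The spectrum of integral permutation modules]{A direct computation of the spectrum of integral permutation modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Dubey and G\'omez on the Balmer spectrum of permutation modules over a commutative ring. The spectrum is partitioned by the spectra over the residue fields. For an elementary abelian $p$-group it is a Dirac scheme, openly immersed in the homogeneous spectrum of twisted cohomology. The proofs use only bounded complexes and need no hypothesis on the ring. The second theorem is obtained without assuming its field case or the Benson--Carlson--Rickard theorem.
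\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a finite group $G$ and a commutative ring $R$. Bounded complexes of finitely generated permutation $RG$--modules, taken up to homotopy, give after idempotent completion a rigid tensor triangulated category $\K(G;R)$. Balmer and Gallauer computed its spectrum when $R$ is a field \cite{BG25}. Dubey and G\'omez \cite{DG25}, building on \cite{Gom25}, went on to Noetherian rings. They describe the points through the residue fields of $R$ and, for elementary abelian groups, the topology through a twisted cohomology ring.

Their proofs draw on a good deal of theory: descent for the big derived categories of permutation modules, the field case, and the spectrum of the derived category of a finite group \cite{BCR97,Lau23}. They also require integral Koszul objects, whose construction is delicate at the prime $2$. More recently, G\'omez and Miller \cite{GM26} obtained an open immersion and a Dirac scheme structure for all finite groups and all commutative rings, using a different twisted cohomology ring. They start from the known description of the points, treat characteristic $p$ with the forerunner maps of \cite{Mil25}, and reach other rings by a Bockstein spectral sequence.

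The purpose of this note is to prove the two main theorems of \cite{DG25} by elementary means, with one argument for all primes and all rings.

\subsection*{The points of the spectrum}
The following is Theorem~\ref{thm:fibers}. For Noetherian $R$, the bijection is due to \cite{Gom25,DG25}.

\begin{theorem}\label{thm:A}
Let $G$ be a finite group and $R$ a commutative ring. For each $\pp\in\Spec(R)$, base change identifies $\Spc(\K(G;k(\pp)))$ homeomorphically with the fiber of $\Spc(\K(G;R))\to\Spec(R)$ over $\pp$. In particular, it induces a bijection
\[
\coprod_{\pp\in\Spec(R)}\Spc(\K(G;k(\pp)))\longrightarrow\Spc(\K(G;R)).
\]
\end{theorem}

Surjectivity comes from truncating a complex, and injectivity from a $2\times2$ matrix. Neither needs any knowledge of the spectra involved. Over a field the points have been labelled by Balmer and Gallauer, so the theorem yields at once the relations among the points $\cP(H,\fa,\pp)$ found in \cite{DG25}; see Corollary~\ref{cor:labels}. That corollary is the only place where we invoke the field case.

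\subsection*{The topology of the spectrum}
Our main result combines Theorems~\ref{thm:open} and~\ref{thm:dirac}. It is proved in \cite{DG25} when $R$ is Noetherian and $p$ is either zero or a non-zero-divisor in $R$.

\begin{theorem}\label{thm:B}
Let $E$ be an elementary abelian $p$-group and $R$ a commutative ring. The comparison map
\[
\Comp\colon\Spc(\K(E;R))\longrightarrow\Spec^h(H^{\bullet\bullet}(E;R))
\]
to the homogeneous spectrum of twisted cohomology is an open immersion. Equipped with the sheaf of graded endomorphisms of the unit, $\Spc(\K(E;R))$ is a Dirac scheme, and the opens $U(H)$, for $H\leq E$, form an affine cover.
\end{theorem}

The proof has three steps. First, $\Comp(\cP)$ singles out a subgroup $H$ and a residue field $k$, and the truncation argument shows that $\cP$ comes from $\Db(k(E/H))$. Second, the K\"unneth formula shows that primes of this derived category are separated by polynomials in degree two classes. Such polynomials lift to twisted cohomology by clearing denominators, so $\Comp$ is injective. Third, Nakayama's lemma computes the image of every support.

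\subsection*{Sources of the arguments}
Twisted cohomology, modular fixed points and the cover $\{U(H)\}$ are due to Balmer and Gallauer, and Lemma~\ref{lem:trunc} is modelled on the nilpotence argument behind their conservativity theorem. Lemma~\ref{lem:lift} is a pointwise form of Balmer's surjectivity criterion \cite{Bal18}. Lemma~\ref{lem:hyper} uses Eisenbud's operator \cite{Eis80}. Lemma~\ref{lem:fg} is a case of \cite[Theorem~C]{GM26}, which is likewise proved by induction on the number of twists. The use of Nakayama's lemma follows \cite[Section~7]{Bal10} and \cite[Section~2]{Lau23}.

Theorem~\ref{thm:coh} is a form of the theorem of Benson, Carlson and Rickard \cite{BCR97} for elementary abelian groups; proofs through the BGG correspondence are in \cite{BIK11,CI15}. Combining the K\"unneth formula with restriction to the diagonal is the classical route to the tensor product theorem for support varieties, see \cite{AS82,PW15}. Here it is applied to a direct system of objects, and this gives injectivity of the comparison map directly. All of these arguments are given in full below. We do not reprove the reduction to elementary abelian sections in \cite{DG25}, nor the theorem of \cite{GM26} for general groups.

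\subsection*{Notation and conventions}
We abbreviate `tensor triangulated' to `tt'; a tt-ideal is a thick tensor ideal, and $\langle x\rangle$ is the one generated by $x$. Complexes are graded homologically. We write $k(\pp)$ for the residue field at $\pp$, and $\iota_\pp^*$ for base change along $R\to k(\pp)$. The bounded derived category of finite-dimensional $kG$--modules is $\Db(kG)$. In a graded ring, localization at a homogeneous prime inverts the homogeneous elements outside it.

\section{Preliminaries}

This section collects the formal facts that we take for granted.

\begin{recollection}
The objects of $\perm(G;R)$ are the linearizations $R(X)$ of finite $G$--sets, and the morphisms are the $G$--invariant matrices. Idempotent completion changes neither the spectrum of $\mathbf K_b(\perm(G;R))$ nor the endomorphisms of the unit in its localizations. We therefore suppress it, and all objects of $\K(G;R)$ will be complexes of permutation modules. For $L\leq G$ we have $y\otimes R(G/L)\cong\operatorname{Ind}_L^G\operatorname{Res}^G_Ly$.
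\end{recollection}

\begin{recollection}\label{rec:tt}
Let $\K$ be an essentially small rigid tt-category. A morphism is \emph{invertible at} a prime $\cP$ if its cone lies in $\cP$, that is, if it is invertible in $\K/\cP$. The supports $\supp(x)=\{\cP\mid x\notin\cP\}$ form a basis of closed subsets of $\Spc(\K)$.
\begin{enumerate}
\item[(a)] If a tt-ideal misses a $\otimes$-multiplicative class containing $\one$, then it lies in a prime that misses this class \cite[Lemma~2.2]{Bal05}. By rigidity all tt-ideals are radical. Hence $y\in\langle x\rangle$ if and only if $\supp(y)\subseteq\supp(x)$.
\item[(b)] Given a morphism $f$, the objects $y$ such that $f^{\otimes n}\otimes y=0$ for some $n$ form a tt-ideal. If the source and target of $f$ are invertible objects, this ideal is $\langle\cone(f)\rangle$. See \cite[Section~2]{Bal10}.
\item[(c)] Complete evaluation to a triangle $x^\vee\otimes x\to\one\xrightarrow{\xi_x}w_x$, and let $\coev_x\colon\one\to x\otimes x^\vee$ be coevaluation. By the unit-counit identities, $\xi_x\otimes x=0$ and $\coev_x\otimes x$ is a split monomorphism. By adjunction, $f\otimes x=0$ if and only if $f\otimes\coev_x=0$. Note that $\xi_x$ is invertible at every prime containing $x$.
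\end{enumerate}
\end{recollection}

\begin{recollection}\label{rec:comp}
Let $A$ be the graded ring of morphisms from $\one$ to shifts of tensor products of some fixed invertible objects. For a prime $\cP$, the homogeneous $f\in A$ with $\cone(f)\notin\cP$ are exactly the homogeneous elements of a homogeneous prime $\Comp(\cP)$. This defines the continuous map $\Comp\colon\Spc(\K)\to\Spec^h(A)$; see \cite[Theorem~5.3]{Bal10} and \cite[Proposition~13.4]{BG25}. We write $\open(f)$ for the set of primes at which $f$ is invertible. A prime $\cP$ of $\K(G;R)$ \emph{lies over} the prime $\{c\in R\mid\cone(c)\notin\cP\}$ of $R$.
\end{recollection}

\section{Nilpotence, base change and modular fixed points}

In this section $G$ is any finite group. We show that one nilpotence lemma governs both base change and fixed points.

\begin{lemma}\label{lem:trunc}
Let $g\colon\one\to x$ be a chain map, with component $g_0\colon\one\to x_0$ in degree zero. If $g_0\otimes z=0$ in $\K(G;R)$, then $g^{\otimes n}\otimes z=0$ for large $n$.
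\end{lemma}

\begin{proof}
Consider the triangle $x_{<0}\to x\to x_{\geq0}$ of brutal truncations. The composite $\one\to x\to x_{\geq0}$ factors through $g_0$, so $g\otimes z$ factors through $x_{<0}\otimes z$. Iterating, $g^{\otimes n}\otimes z$ factors through $(x_{<0})^{\otimes n}\otimes z$. For large $n$, this complex and $z$ are concentrated in disjoint ranges of degrees.
\end{proof}

\begin{definition}
A morphism $g\colon\one\to x$ in a rigid tt-category $\K$ \emph{survives at} a prime $\cP$ if $g^{\otimes n}\otimes z\neq0$ in $\K/\cP$ for all $n\geq1$ and all $z\notin\cP$. Tensoring $g$ with a morphism from $\one$ that is invertible at $\cP$ does not affect this property.
\end{definition}

\begin{lemma}\label{lem:lift}
Let $F\colon\K\to\mathcal L$ be a tt-functor between rigid tt-categories. If $F$ kills no morphism that survives at $\cP$, then $\cP=F^{-1}(\cQ)$ for some prime $\cQ$ of $\mathcal L$.
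\end{lemma}

\begin{proof}
If the tt-ideal generated by $F(\cP)$ contains no $F(y)$ with $y\notin\cP$, then Recollection~\ref{rec:tt}(a) provides $\cQ$. Otherwise $F(y)\in\langle F(x)\rangle$ for some $x\in\cP$ and $y\notin\cP$. By Recollection~\ref{rec:tt}(b) and~(c), the functor $F$ then kills $g=\xi_x^{\otimes n}\otimes\coev_y$ for some $n$. In $\K/\cP$ the morphism $g\otimes y$ is a split monomorphism, and hence so is every $g^{\otimes m}\otimes y\otimes z$. The source of the latter is nonzero when $z\notin\cP$. Thus $g$ survives at $\cP$, a contradiction.
\end{proof}

\begin{construction}\label{con:psi}
Let $\pp\in\Spec(R)$, put $k=k(\pp)$, and let $H$ be a normal subgroup of $G$. Assume that $H$ is trivial, or that $k$ has characteristic $p>0$ and $H$ is a $p$-group. Send $R(X)$ to $k(X^H)$, and send an invariant matrix to the reduction of its submatrix indexed by $H$--fixed points. This respects composition, because nontrivial $H$--orbits have cardinality zero in $k$. It also respects tensor products. We obtain a tt-functor
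\[
\Psi^H_\pp\colon\K(G;R)\longrightarrow\K(G/H;k).
\]
It is base change followed by the Brauer quotient. In particular $\Psi^1_\pp=\iota_\pp^*$.
\end{construction}

\begin{proposition}\label{prop:psi}
In the setting of Construction~\ref{con:psi}, let $\cP$ be a prime over $\pp$. Suppose that some $z\notin\cP$ satisfies $z\otimes R(G/L)=0$ for all subgroups $L$ not containing $H$. Then $\Psi^H_\pp$ kills no morphism that survives at $\cP$.
\end{proposition}

\begin{proof}
Let $g\colon\one\to x$ be killed by $\Psi^H_\pp$, and write $x_i=R(X_i)$. Then $g$ is an invariant cycle in $R(X_0)$ whose image in $k(X_0^H)$ is the boundary of an invariant element of $k(X_1^H)$. Multiply $g$ by an element of $R\smallsetminus\pp$, so that this element lifts to an invariant element of $R(X_1)$, and subtract the boundary of the lift. These changes do not affect survival. We may thus assume that the coefficients of $g$ on $X_0^H$ lie in $\pp$.

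Write $g_0=\sum_Oc_O\eta_O$, where $O$ runs over the $G$--orbits of $X_0$ and $\eta_O\colon R\to R(O)$ is the orbit sum. Put
\[
z'=z\otimes\bigotimes_{O\subseteq X_0^H}\cone(c_O).
\]
No factor lies in $\cP$, so $z'\notin\cP$. If $O\subseteq X_0^H$, then $c_O$ acts as zero on $\cone(c_O)$. For the other orbits, $R(O)\otimes z=0$. Hence $g_0\otimes z'=0$, and by Lemma~\ref{lem:trunc} the morphism $g$ does not survive at $\cP$.
\end{proof}

\section{The underlying set of the spectrum}

We keep $G$ arbitrary. Complexes do not lift along a quotient of rings in general, but we only need to lift their supports.

\begin{lemma}\label{lem:hyper}
Let $c$ be a non-zero-divisor in a commutative ring $P$. For each $y\in\K(G;P/c)$ there is $x\in\K(G;P)$ whose reduction modulo $c$ has the same support as $y$.
\end{lemma}

\begin{proof}
Lift the terms of $y$ to permutation modules $\tilde y_n$, and its differential to invariant matrices $d$. Then $d^2=ce$ for a unique invariant $e$, and $de=ed$ because $c$ is a non-zero-divisor. Therefore
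\[
x_n=\tilde y_n\oplus\tilde y_{n-1},\qquad
\begin{pmatrix}d&c\\-e&-d\end{pmatrix}\colon x_n\longrightarrow x_{n-1}
\]
is a complex. Its reduction is a shift of the cone of $e\colon y\to y[2]$. Since $y$ is bounded, $e$ is nilpotent under composition. So $e$ is invertible at a prime if and only if $y$ lies in that prime.
\end{proof}

\begin{theorem}\label{thm:fibers}
For each $\pp\in\Spec(R)$, the map $\Spc(\iota_\pp^*)$ is a homeomorphism from $\Spc(\K(G;k(\pp)))$ onto the subspace of primes of $\K(G;R)$ over $\pp$.
\end{theorem}

\begin{proof}
Primes in the image clearly lie over $\pp$. Conversely, every prime over $\pp$ is in the image, by Lemma~\ref{lem:lift} and Proposition~\ref{prop:psi} with $H=1$ and $z=\one$.

To see that the map is an embedding, it suffices to show that each $y\in\K(G;k(\pp))$ has the same support as some $\iota_\pp^*(x)$. The differential of $y$ has finitely many entries. Choose a homomorphism $P=\mathbb Z[T_1,\dots,T_n]\to R$ whose image contains numerators and denominators for all of them, and let $\qq$ be the preimage of $\pp$. Then $y$ is the base change of a complex $y'$ over the subfield $k(\qq)\subseteq k(\pp)$.

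The local ring $P_\qq$ is regular, so $k(\qq)$ is its quotient by a regular sequence. Equality of supports is preserved by tt-functors. Repeated use of Lemma~\ref{lem:hyper} therefore gives a complex $x'$ over $P_\qq$ whose reduction to $k(\qq)$ has the same support as $y'$. Multiplying the differential of $x'$ by a common denominator gives an isomorphic complex that is defined over $P$. Its base change to $R$ is the required $x$.
\end{proof}

\begin{recollection}\label{rec:BG}
Let $k$ be a field of characteristic $p>0$. For a $p$-subgroup $H\leq G$, put $\WGH=N_G(H)/H$. Let $\check\Psi^H\colon\K(G;k)\to\Db(k(\WGH))$ be restriction to $N_G(H)$, followed by the Brauer quotient and passage to the derived category. By \cite[Theorem~2.10]{BG25}, every prime of $\K(G;k)$ has the form $(\check\Psi^H)^{-1}(\fa)$ for a prime $\fa$ of $\Db(k(\WGH))$, and the pair $(H,\fa)$ is unique up to $G$--conjugation. When $k=k(\pp)$, we write $\cP(H,\fa,\pp)$ for the preimage of this prime in $\K(G;R)$.
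\end{recollection}

\begin{corollary}\label{cor:labels}
If $|G|$ is invertible in $k(\pp)$, there is exactly one prime of $\K(G;R)$ over $\pp$. Otherwise, the primes over $\pp$ are the $\cP(H,\fa,\pp)$. We have $\cP(H,\fa,\pp)=\cP(H',\fa',\pp')$ if and only if $\pp=\pp'$ and $(H',\fa')=(H^g,\fa^g)$ for some $g\in G$.
\end{corollary}

\begin{proof}
In the first case $k(\pp)G$ is semisimple. Then $\coev_x$ splits for every nonzero $x\in\K(G;k(\pp))$, so $0$ is the only prime of this category. Now combine Theorem~\ref{thm:fibers} with Recollection~\ref{rec:BG}.
\end{proof}

\section{Invertible objects and twisted cohomology}

From now on, $E$ is an elementary abelian $p$-group and $\cN$ is the set of its subgroups of index $p$. For each $N\in\cN$ we fix a generator $\sigma$ of $E/N$.

\begin{definition}
For $N\in\cN$, consider the complex
\[
v_N=\bigl(R(E/N)\xrightarrow{\sigma-1}R(E/N)\xrightarrow{\ \epsilon\ }R\bigr)
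\]
in degrees $2,1,0$, where $\epsilon$ is the augmentation. Let $\alpha_N\colon\one\to v_N$ be the identity in degree zero. Let $\beta_N\colon\one\to v_N[-2]$ be given by the orbit sum $\eta\colon R\to R(E/N)$.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $N\in\cN$.
\begin{enumerate}
\item $\cone(\beta_N)$ is acyclic, and $\cone(\beta_N)\otimes R(E/L)=0$ for all $L\leq N$.
\item $p$ acts as zero on $\cone(\beta_N)$.
\item $\cone(\alpha_N)\otimes\cone(\beta_N)=0$.
\item $v_N$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
The cone of $\beta_N$ is a shift of the exact complex
\[
0\to R\to R(E/N)\to R(E/N)\to R\to0
\]
of free $R$--modules. As $N$ acts trivially, it is contractible over every $L\leq N$. This gives (1). Part (2) follows because $p=\epsilon\eta$ factors through $R(E/N)$. Part (3) follows because $\cone(\alpha_N)$ is isomorphic to the two-term complex $R(E/N)\to R(E/N)$. By (3), at each prime $v_N$ is isomorphic to $\one$ or $\one[2]$. The cone of $v_N^\vee\otimes v_N\to\one$ thus has empty support, and vanishes.
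\end{proof}

\begin{remark}\label{rem:two}
Let us match this with the notation of \cite{BG25,DG25}. For odd $p$, their $u_N,a_N,b_N$ are our $v_N,\alpha_N,\beta_N$. For $p=2$, they take $u_N=(R(E/N)\xrightarrow{\epsilon}R)$ in degrees $1,0$, with $a_N$ the identity in degree zero. Write $e$ for the trivial coset. The assignments
\[
1\mapsto1\otimes1,\qquad e\mapsto e\otimes1,\qquad e\mapsto(e-\sigma e)\otimes e
\]
in degrees $0,1,2$ define a termwise split injection $v_N\to u_N^{\otimes2}$. Its cokernel is the cone of an isomorphism, so $v_N\cong u_N^{\otimes2}$ and $u_N$ is invertible. Under this identification $\alpha_N=a_N^2$. If $2\neq0$ in $R$, then $\beta_N$ is their $b_N$. If $2=0$, then their $b_N\colon\one\to u_N[-1]$ is given by $\eta$, and $\beta_N=b_N^2$. In every case $\open(\alpha_N)=\open(a_N)$ and $\open(\beta_N)=\open(b_N)$.
\end{remark}

\begin{definition}
For a \emph{twist} $q\in\mathbb N^\cN$ put $x(q)=x\otimes\bigotimes_Nu_N^{\otimes q(N)}$, and set
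\[
A(x)=\bigoplus_{s\in\mathbb Z,\ q\in\mathbb N^\cN}\Hom_{\K(E;R)}(\one,x(q)[s]).
\]
The \emph{twisted cohomology ring} is $A=H^{\bullet\bullet}(E;R)=A(\one)$, and each $A(x)$ is a graded $A$--module.
\end{definition}

The symmetry of $u_N\otimes u_N$ is multiplication by the Euler characteristic of $u_N$, which is $1$ for odd $p$ and $-1$ for $p=2$. So homogeneous elements of $A$ commute up to sign. The $\alpha_N$, the $\beta_N$ and the squares of homogeneous elements are central.

\begin{lemma}\label{lem:fg}
If $R$ is Noetherian, then each $A(x)$ is a finitely generated module over the polynomial ring $B=R[\alpha_N,\beta_N\mid N\in\cN]$.
\end{lemma}

\begin{proof}
For $J\subseteq\cN$, define $M_J(x)$ like $A(x)$, but twisting only by the $v_N$ with $N\in J$. By Remark~\ref{rem:two}, $A(x)$ is a finite direct sum of modules of the form $M_\cN(x')$. We show by induction on $J$ that every $M_J(x)$ is finitely generated over $R[\alpha_N,\beta_N\mid N\in J]$. For $J=\varnothing$, it is the homology of the bounded complex $x^E$ of finitely generated $R$--modules.

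Let $J=J'\sqcup\{N\}$ and $c=\cone(\alpha_N)$. Since $\beta_N\otimes c$ is invertible by Lemma~\ref{lem:basic}(3), we have $M_J(x\otimes c)=\bigoplus_{n\geq0}\beta_N^nM_{J'}(x\otimes c)$, which is finitely generated. Now consider $M_J(x)/\alpha_NM_J(x)$. By the triangle of $\alpha_N$, its part of positive $v_N$--twist embeds in $M_J(x\otimes c)$. The quotient by this part is $M_{J'}(x)$. Hence $M_J(x)/\alpha_NM_J(x)$ is finitely generated. Lifts of homogeneous generators generate $M_J(x)$, by induction on the $v_N$--twist.
\end{proof}

\section{Cohomological primes and the K\"unneth formula}

In this section $k$ is a field of any characteristic, and $E=(C_p)^r$ with projections $\chi_1,\dots,\chi_r\colon E\to C_p$.

\begin{recollection}\label{rec:t}
For the group $C_p$, the morphism $\beta$ is a quasi-isomorphism. So $t=\beta^{-1}\alpha$ is a class in $H^2(C_p;k)$, and it comes from $H^2(C_p;\mathbb Z)$. For a finite group $\Gamma$ and a homomorphism $\chi\colon\Gamma\to C_p$, put $t_\chi=\chi^*(t)$. This class is additive in $\chi$, because of the natural isomorphism $H^2(\Gamma;\mathbb Z)\cong\Hom(\Gamma,\mathbb Q/\mathbb Z)$. If $\chi$ is surjective, then $\cone(t_\chi)\cong\chi^*\cone(\alpha)$ is a complex with two terms, both equal to $k(\Gamma/\ker\chi)$.
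\end{recollection}

Let the graded polynomial ring $S=k[t_1,\dots,t_r]$ act on $\Db(kE)$ through $t_i\mapsto t_{\chi_i}$. To a prime $\cQ$ of $\Db(kE)$, the comparison map attaches the homogeneous prime of $S$ whose homogeneous elements are those not invertible at $\cQ$.

\begin{theorem}\label{thm:coh}
A prime of $\Db(kE)$ is determined by the prime of $S$ attached to it.
\end{theorem}

\begin{proof}
Suppose that $\cQ$ and $\cQ'$ give the same prime $\qq$, and that $x\in\cQ\smallsetminus\cQ'$. Let $\kappa$ be the tensor product of the cones of finitely many homogeneous generators of $\qq$. It lies in neither prime, and some power $\qq^m$ acts on it as zero by Recollection~\ref{rec:tt}(b). Replacing $x$ by $x\otimes\kappa$, we may assume that $\qq^m$ also acts as zero on $x$. Put $X=x\otimes x^\vee$, and form the direct system $y_n=w_x^{\otimes n}\otimes\kappa\otimes\kappa^\vee$ with transition maps $\xi_x\otimes y_n$. Consider
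\[
M=H^\bullet(E;X)_\qq\qquad\text{and}\qquad M'=\colim_nH^\bullet(E;y_n)_\qq.
\]
Both modules are killed by $\qq^m$, and both are nonzero. Indeed, $\coev_x$ is nonzero modulo $\cQ'$, each $\xi_x^{\otimes n}\otimes\coev_\kappa$ is nonzero modulo $\cQ$, and homogeneous elements outside $\qq$ are invertible at both primes.

Let $\fd\subset S\otimes_kS$ be the preimage of $\qq$ under multiplication. It contains the elements $\delta_i=t_i\otimes1-1\otimes t_i$. Define a homological functor on $\Db(k(E\times E))$ by
\[
h(c)=\colim_nH^\bullet\bigl(E\times E;(X\boxtimes y_n)\otimes c\bigr)_\fd,
\]
where $\boxtimes$ is the external tensor product. Put $c_j=\cone(\delta_1)\otimes\dots\otimes\cone(\delta_j)$. We compute $h(c_r)$ in two ways.

\emph{First, $h(c_r)=0$.} By Recollection~\ref{rec:t}, $\delta_i$ is the class of the homomorphism $(g,g')\mapsto\chi_i(g)\chi_i(g')^{-1}$. Together, these homomorphisms identify $(E\times E)/\Delta$ with $(C_p)^r$, where $\Delta$ is the diagonal. So $c_r$ is a bounded complex whose terms are sums of copies of $k((E\times E)/\Delta)$. By Shapiro's lemma, the value of $h$ on this module is a localization of $\colim_nH^\bullet(E;X\otimes y_n)$. That colimit vanishes, because $X\otimes\xi_x=0$.

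\emph{Second, $h(c_r)\neq0$.} The K\"unneth formula gives $h(c_0)=h(\one)=(M\otimes_kM')_\fd$. Up to shifts of the grading, we have exact sequences
\begin{equation}\label{eq:ses}
0\to h(c_{j-1})/\delta_jh(c_{j-1})\to h(c_j)\to\ker\bigl(\delta_j\text{ on }h(c_{j-1})\bigr)\to0.
\end{equation}
Renumber so that $t_1,\dots,t_d$ give a transcendence basis over $k$ of the fraction field of $S/\qq$. Let $\Lambda\subseteq S_\qq$ be the graded field obtained from $k[t_1,\dots,t_d]$ by inverting all nonzero homogeneous elements. Then the graded field $L=S_\qq/\qq S_\qq$ is finite over $\Lambda$, and hence so is $\bar S=S_\qq/\qq^mS_\qq$.

The modules $M$ and $M'$ are free over $\Lambda$, so $M\otimes_kM'$ is free over $\Lambda\otimes_k\Lambda$. In this localized polynomial ring, $\delta_1,\dots,\delta_d$ is a regular sequence with quotient $\Lambda$. It follows from \eqref{eq:ses} that, up to shift,
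\[
h(c_d)\cong(M\otimes_\Lambda M')_\fd.
\]
This module is nonzero, since it surjects onto $(M/\qq M)\otimes_L(M'/\qq M')$. It is a module over $(\bar S\otimes_\Lambda\bar S)_\fd$. That ring is a localization of a finite $\Lambda$--algebra, hence graded Artinian and local, so every $\delta_i$ is nilpotent in it.

Thus $h(c_d)$ is a nonzero module on which all $\delta_i$ act nilpotently. By \eqref{eq:ses}, this property passes from $h(c_{j-1})$ to $h(c_j)$. Hence $h(c_r)\neq0$, a contradiction.
\end{proof}

\section{The comparison map}

We return to an arbitrary commutative ring $R$, and study the map
\[
\Comp\colon\Spc(\K(E;R))\longrightarrow\Spec^h(A).
\]
By Lemma~\ref{lem:basic}(3), it takes values in the open subset
\[
\Omega=\{\rr\in\Spec^h(A)\mid\text{for each }N\in\cN,\ \alpha_N\notin\rr\text{ or }\beta_N\notin\rr\}.
\]

\begin{construction}\label{con:F}
Let $\cP$ be a prime of $\K(E;R)$, and put $\rr=\Comp(\cP)$. Set
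\[
\pp=\rr\cap R,\qquad k=k(\pp),\qquad H=\bigcap_{\beta_N\notin\rr}N,
\]
where an empty intersection means $E$. If $H\neq1$, then some $N$ does not contain $H$. For this $N$ we have $\cone(\beta_N)\notin\cP$, so $p\in\pp$ by Lemma~\ref{lem:basic}(2). Construction~\ref{con:psi} therefore applies, and gives a tt-functor
\[
F\colon\K(E;R)\xrightarrow{\ \Psi^H_\pp\ }\K(E/H;k)\longrightarrow\Db(k(E/H)).
\]
We also choose $N_1,\dots,N_r$ with $\beta_{N_i}\notin\rr$ and $E/H\cong\prod_iE/N_i$, and we put $\beta=\beta_{N_1}\cdots\beta_{N_r}$. These data depend only on $\rr$.
\end{construction}

\begin{proposition}\label{prop:comes}
We have $\cP=F^{-1}(\cQ)$ for a prime $\cQ$ of $\Db(k(E/H))$.
\end{proposition}

\begin{proof}
The object $z=\bigotimes_{\beta_N\in\rr}\cone(\beta_N)$ is not in $\cP$. A subgroup $L$ that does not contain $H$ lies in some $N\in\cN$ that does not contain $H$. Then $\beta_N\in\rr$, so $z\otimes R(E/L)=0$ by Lemma~\ref{lem:basic}(1). By Proposition~\ref{prop:psi}, the functor $\Psi^H_\pp$ kills no morphism that survives at $\cP$.

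Now let $g\colon\one\to x$ satisfy $F(g)=0$. The target $w=\bigotimes_iv_{N_i}[-2]$ of $\beta$ is concentrated in degrees $\leq0$, with $w_0=R(E/H)$. So the terms of $\Psi^H_\pp(w)^{\otimes n}$ in degrees $>-n$ are free over $k(E/H)$. For large $n$, the complex $y=\Psi^H_\pp(x\otimes w^{\otimes n})$ thus has free, hence injective, terms in all degrees $\geq0$.

The morphism $\Psi^H_\pp(g\otimes\beta^{\otimes n})\colon\one\to y$ vanishes in the derived category. Its composite with $y\to y_{\geq0}$ is therefore null-homotopic. So it factors through $y_{<0}$, and is zero in $\K(E/H;k)$. By the first paragraph, $g\otimes\beta^{\otimes n}$ does not survive at $\cP$. Since $\beta$ is invertible at $\cP$, neither does $g$. We conclude by Lemma~\ref{lem:lift}.
\end{proof}

\begin{proposition}\label{prop:inj}
The map $\Comp$ is injective.
\end{proposition}

\begin{proof}
Keep the notation above. By Theorem~\ref{thm:coh}, applied to $E/H\cong\prod_iE/N_i$, it suffices to show that $\rr$ determines which homogeneous $s\in k[t_1,\dots,t_r]$ are invertible at $\cQ$. After scaling, we may write $s=\sum_Ic_It^I$, where the multi-indices $I$ have a fixed sum $n$ and the coefficients lift to elements $\tilde c_I\in R$. The element
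\[
\tilde s=\sum_I\tilde c_I\prod_{i=1}^r\alpha_{N_i}^{I_i}\beta_{N_i}^{n-I_i}
\]
of $A$ is homogeneous. Each $F(\beta_{N_i})$ is invertible and $F(\alpha_{N_i})=F(\beta_{N_i})\,t_i$, so $F(\tilde s)=F(\beta)^ns$. Hence $s$ is invertible at $\cQ$ if and only if $\tilde s$ is invertible at $\cP$, that is, if and only if $\tilde s\notin\rr$.
\end{proof}

It remains to compute images of supports. Let $\ann(x)\subseteq A$ be the ideal generated by the homogeneous $s$ with $s\otimes x=0$.

\begin{lemma}\label{lem:nak}
Let $\rr\in\Omega$, and let $f\in\rr$ be homogeneous. If $\ann(x)\subseteq\rr$, then $\ann(x\otimes\cone(f))\subseteq\rr$.
\end{lemma}

\begin{proof}
Suppose that $s\otimes x\otimes\cone(f)=0$ with $s\notin\rr$ homogeneous. We must find a homogeneous element outside $\rr$ that kills $x$. The complex $x$, the maps $f$ and $s$, and a null-homotopy are all defined over a finitely generated subring of $R$. Replacing $R$ by this subring and $\rr$ by its preimage, we may assume that $R$ is Noetherian. Then $M=A(x\otimes x^\vee)$ is finitely generated, by Lemma~\ref{lem:fg}.

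Since $\rr\in\Omega$, some monomial $s'\notin\rr$ in the $\alpha_N$ and $\beta_N$ has twist at least that of $f$ in every coordinate. By the triangle of $f$, the part of $M/fM$ in such twists embeds in $A(x\otimes x^\vee\otimes\cone(f))$, which is killed by $s$. Hence $ss'M\subseteq fM$. The graded Nakayama lemma gives $M_\rr=0$. So a homogeneous element outside $\rr$ kills $\coev_x$, and therefore kills $x$.
\end{proof}

\begin{theorem}\label{thm:open}
The map $\Comp$ is a homeomorphism onto the open subset $\Omega$. For every object $x$, it sends $\supp(x)$ onto $\{\rr\in\Omega\mid\ann(x)\subseteq\rr\}$.
\end{theorem}

\begin{proof}
If $x\notin\cP$ and $s\otimes x=0$, then $s$ is not invertible at $\cP$. So $\ann(x)\subseteq\Comp(\cP)$.

Conversely, let $\rr\in\Omega$ contain $\ann(x)$. By Recollection~\ref{rec:tt}(b), the class $\cJ=\{y\mid\ann(y)\not\subseteq\rr\}$ is a tt-ideal, and it contains $\cone(s)$ for every homogeneous $s\notin\rr$. It is radical, so it contains no power of $x$. By Lemma~\ref{lem:nak}, it misses the multiplicative class generated by $x$ and the cones of homogeneous elements of $\rr$. Recollection~\ref{rec:tt}(a) gives a prime $\cP\supseteq\cJ$ that misses this class. Then $\cP\in\supp(x)$ and $\Comp(\cP)=\rr$.

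Taking $x=\one$ shows that the image of $\Comp$ is $\Omega$. By Proposition~\ref{prop:inj}, we have a continuous bijection onto $\Omega$. It sends a basis of closed subsets to closed subsets, so it is a homeomorphism.
\end{proof}

\section{The Dirac scheme structure}

Write $\K=\K(E;R)$. For a quasi-compact open $U\subseteq\Spc(\K)$, let $\K|_U$ be the idempotent completion of the quotient of $\K$ by the objects supported outside $U$. Let $\cO^\bullet$ be the sheaf associated with $U\mapsto\End^\bullet_{\K|_U}(\one)$.

\begin{recollection}
The affine Dirac scheme of a $\mathbb Z$--graded, graded-commutative ring $C$ is the space $\Spec^h(C)$, with the sheaf whose sections on the principal open $D(f)$ are $C[f^{-1}]$. A \emph{Dirac scheme} is a space with a sheaf of graded rings that is locally of this form \cite{HP23}.
\end{recollection}

\begin{definition}
For $H\leq E$, put
\[
s_H=\prod_{H\not\leq N}\alpha_N\prod_{H\leq N}\beta_N\qquad\text{and}\qquad U(H)=\open(s_H).
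\]
By Remark~\ref{rem:two}, these are the opens used in \cite{BG25,DG25}. For a central homogeneous $s\in A$, we write $A[s^{-1}]_0$ for the $\mathbb Z$--graded subring of elements of twist zero in $A[s^{-1}]$.
\end{definition}

The next lemma is the usual central localization, compare \cite[Section~3]{Bal10}.

\begin{lemma}\label{lem:loc}
For a central homogeneous $s\in A$, the natural map $A[s^{-1}]_0\to\End^\bullet_{\K|_{\open(s)}}(\one)$ is an isomorphism.
\end{lemma}

\begin{proof}
Write $s\colon\one\to u$. By Recollection~\ref{rec:tt}, the objects supported outside $\open(s)$ are those killed by a power of $s$. A morphism $\one\to\one[i]$ in the quotient is a fraction $\one\to y\xleftarrow{g}\one[i]$, where some $s^n$ kills the fiber of $g$. Then $s^n\colon\one[i]\to u^{\otimes n}[i]$ factors through $g$, so the fraction can be rewritten with denominator $s^n$. This proves surjectivity. A morphism that vanishes in the quotient factors through an object killed by a power of $s$, and so is itself killed by that power. This proves injectivity.
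\end{proof}

\begin{theorem}\label{thm:dirac}
The opens $U(H)$ cover $\Spc(\K)$. Each $(U(H),\cO^\bullet|_{U(H)})$ is isomorphic, through the comparison map, to the affine Dirac scheme of
\[
\cO^\bullet(H)\coloneqq\End^\bullet_{\K|_{U(H)}}(\one)\cong A[s_H^{-1}]_0.
\]
In particular, $(\Spc(\K),\cO^\bullet)$ is a Dirac scheme.
\end{theorem}

\begin{proof}
Given $\cP$, take $H$ and $F$ as in Construction~\ref{con:F}. If $H\leq N$, then $F(\cone(\beta_N))=0$, so $\beta_N$ is invertible at $\cP$ by Proposition~\ref{prop:comes}. If $H\not\leq N$, then $\beta_N$ is not invertible at $\cP$, so $\alpha_N$ is. Hence $\cP\in U(H)$.

Now fix any $H$. The principal open $D(s_H)$ lies in $\Omega$, so Theorem~\ref{thm:open} identifies $U(H)$ with $\Spec^h(A[s_H^{-1}])$. For each $N$, one of $\alpha_N,\beta_N$ is a unit in $A[s_H^{-1}]$. So every homogeneous $g$ in this ring satisfies $g^2=eg'$, with $e$ a central homogeneous unit and $g'$ homogeneous of twist zero. As in the construction of $\operatorname{Proj}$, contraction of primes is therefore a homeomorphism
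\[
\Spec^h(A[s_H^{-1}])\longrightarrow\Spec^h(\cO^\bullet(H)).
\]
Its inverse sends $\qq$ to the ideal generated by the $g$ with $g'\in\qq$, and it matches $D(g)$ with $D(g')$.

Finally, let $f=g/s_H^n$ be a homogeneous element of $\cO^\bullet(H)$. Then $D(f)$ corresponds to $\open(g^2s_H)$. By Lemma~\ref{lem:loc}, the presheaf defining $\cO^\bullet$ takes on this open the value
\[
A[(g^2s_H)^{-1}]_0=\cO^\bullet(H)[f^{-1}],
\]
compatibly with restrictions. It thus agrees with the structure sheaf of $\Spec^h(\cO^\bullet(H))$ on a basis, and so does its sheafification.
\end{proof}

\section{An example}

We close with the cyclic group of order $p$ over an arbitrary Noetherian ring.

\begin{example}
Let $E=C_p$ and let $R$ be Noetherian, so that $B=R[\alpha,\beta]$. The proof of Proposition~\ref{prop:inj} only tests elements of $B$, and $A$ is finite over $B$ by Lemma~\ref{lem:fg}. Hence $\Spc(\K(C_p;R))$ embeds as a closed subset of the complement of $V(\alpha,\beta)$ in $\Spec^h(B)$. Over $\pp\in\Spec(R)$, this complement has the three points $\pp B$, $(\pp,\alpha)$ and $(\pp,\beta)$.

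The point $(\pp,\alpha)$ always occurs, by restriction to the trivial group. Since $\eta$ is a null-homotopy of $p\alpha$, it is the only one that occurs when $p\notin\pp$. When $p\in\pp$, the point $(\pp,\beta)$ comes from $\Psi^{C_p}_\pp$, and $\pp B$ comes from the stable module category of $k(\pp)C_p$. Therefore
\[
\Spc(\K(C_p;R))\cong\Spec^h\bigl(R[\alpha,\beta]/(p\alpha)\bigr)\smallsetminus V(\alpha,\beta).
\]
For $R=\mathbb Z$ this is the space drawn in \cite{DG25}. For $R=\mathbb Z/p^2$, which is excluded by the hypothesis there, it has one generic point and two closed points.
\end{example}

\end{document}
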